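\documentclass[reqno]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\usepackage[a4paper, margin=0.9in]{geometry}

\newcommand{\Set}[2]{\{#1~\vert~#2\}}
\newcommand{\seq}[2]{\langle{#1}~\vert~{#2}\rangle}
\newcommand{\map}[3]{{#1}:{#2}\longrightarrow{#3}}
\newcommand{\otp}[1]{\mathrm{otp}({#1})}
\newcommand{\HH}[1]{\mathrm{H}(#1)}
\newcommand{\POT}[1]{\mathcal{P}({#1})}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\KK}{\mathrm{K}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\VV}{\mathrm{V}}
\newcommand{\II}{\mathrm{I}}
\newcommand{\lev}[1]{\KK\vert{#1}}
\newcommand{\norm}[1]{\Vert{#1}\Vert}
\newcommand{\PR}[2]{\binom{\kappa^+}{\kappa}\rightarrow\binom{#1}{\kappa}_{#2}}
\newcommand{\NPR}[2]{\binom{\kappa^+}{\kappa}\nrightarrow\binom{#1}{\kappa}_{#2}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{fact}[definition]{Fact}
\newtheorem{lemma}[definition]{Lemma}
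\newtheorem{theorem}[definition]{Theorem}
\newtheorem{claim}[definition]{Claim}
\newtheorem{question}[definition]{Question}
\numberwithin{equation}{section}

\title{Small Models, Amenable Filters, and Polarized Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
 We show that if $0^\#$ does not exist, then $\NPR{\kappa^\omega}{\omega}$ holds for every weakly compact cardinal $\kappa$. Hence a partition theorem announced by \v{C}udnovski\u{\i} in 1975 is not provable, and questions of Hajnal and Larson and of Garti and Shelah have negative answers. Moreover, we locate the consistency strength of the positive relation at a weakly compact cardinal between $\kappa$-Ramseyness and local measurability. The colorings are obtained from failures of amenability for ultrafilters on small models of set theory.
\end{abstract}

\maketitle

\section{Introduction}

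The aim of this paper is to find out how much of the strength of measurability is needed for one of the classical partition theorems about measurable cardinals. Holy and L\"ucke \cite{HL} showed that many large cardinal notions below measurability can be told apart by the degrees of amenability and normality that ultrafilters for set-sized models can have. We use this idea to construct colorings. In the core model, the way in which such ultrafilters fail to be amenable can be recorded with countably many colors, and this record limits the order types of homogeneous sets.

\subsection{Polarized partition relations}

Given an infinite cardinal $\kappa$, an ordinal $\alpha<\kappa^+$ and a cardinal $\mu<\kappa$, the relation $$\PR{\alpha}{\mu}$$ states that every function $\map{c}{\kappa^+\times\kappa}{\mu}$ is constant on a set $B\times A$ with $\otp{B}=\alpha$ and $\vert A\vert=\kappa$. Below, the expressions $\kappa^n$ and $\kappa^\omega$ refer to ordinal exponentiation.

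By work of Hajnal \cite{Hajnal} (see also \cite{Kanamori78}), measurable cardinals satisfy this relation for all $\alpha<\kappa^+$ and all $\mu<\kappa$. \v{C}udnovski\u{\i} \cite{Cud} stated, without giving a proof, that weak compactness suffices for the same conclusion. The following parts of his claim have since been proven for all weakly compact cardinals $\kappa$:
\begin{itemize}
 \item \cite{Wolfsdorf, Jones} The relation holds for all $\alpha<\kappa^+$ and all finite $\mu$.
 \item \cite{BH} The relation holds for $\alpha=\kappa$ and all $\mu<\kappa$.
 \item \cite{Jones} The relation holds for all $\alpha<\kappa^\omega$ and all $\mu<\kappa$.
\end{itemize}
The first remaining case appears as an open problem in the Handbook of Set Theory.

\begin{question}[{Hajnal--Larson, \cite[Question 8.3]{HajLar}}]\label{question:HL}
 Does $\PR{\kappa^\omega}{\omega}$ hold for every weakly compact cardinal $\kappa$?
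\end{question}

The closest earlier work on the negative side is due to Garti and Shelah. From a slim Kurepa tree, they obtained a coloring that has no homogeneous product $B\times A$ in which $\otp{B}=\kappa$ and $A$ is a \emph{stationary} set of cardinals of countable cofinality (see \cite[Theorem 2.6]{GS}). They left Question \ref{question:HL} open, and suggested that a counterexample might combine the Milner--Rado paradox \cite{MR} with a principle that fails at measurable cardinals. Since ineffable cardinals carry no slim Kurepa trees, they also asked whether \v{C}udnovski\u{\i}'s claim is true for ineffable cardinals (see \cite[Question 2.7]{GS}).

\subsection{The main results}

Our first result determines all instances of the above relation in the absence of $0^\#$. Its backward implication consists of the results that we just listed.

\begin{theorem}\label{theorem:sharp}
 Assume that $0^\#$ does not exist. The following statements are equivalent for every weakly compact cardinal $\kappa$, every $\alpha<\kappa^+$ and every cardinal $0<\mu<\kappa$:
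 \begin{enumerate}
  \item $\PR{\alpha}{\mu}$.
  \item Either $\mu$ is finite, or $\alpha<\kappa^\omega$.
 \end{enumerate}
\end{theorem}

Weakly compact and ineffable cardinals keep these properties in $\LL$. Therefore both of the above questions have negative answers, provided that the cardinals in question are consistent.

Theorem \ref{theorem:sharp} shows that the positive relation is a large cardinal property in its own right. The next theorem places it near the top of the hierarchy of Ramsey-like cardinals. The notions appearing in it are defined in Sections \ref{section:basic} and \ref{section:upper}, and $\KK$ denotes the Dodd--Jensen core model.

\begin{theorem}\label{theorem:strength}
 \begin{enumerate}
  \item\label{item:lower} Assume that there is no inner model with a measurable cardinal. If $\kappa$ is weakly compact and $\PR{\kappa^\omega}{\omega}$ holds, then, in $\KK$, the cardinal $\kappa$ has the $\Delta^\forall_\gamma$-filter property for every limit ordinal $\gamma<\kappa^+$.

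  \item\label{item:upper} If $\kappa$ is a non-projectible Ramsey cardinal, then $\kappa$ is weakly compact and $\PR{\alpha}{\mu}$ holds for all $\alpha<\kappa^+$ and all $\mu<\kappa$.

  \item\label{item:local} If $\kappa$ is locally measurable, then the set of all $\nu<\kappa$ that are not non-projectible Ramsey in $\VV_\kappa$ is an element of the proper ideal $\II^\kappa_{ms}$.
 \end{enumerate}
\end{theorem}

The case $\gamma=\kappa$ of Item (\ref{item:lower}) says that $\kappa$ is a normal $\kappa$-Ramsey cardinal in $\KK$. Such cardinals are limits of Ramsey cardinals (see \cite{HS, NW}), and hence the relation also fails at the least Ramsey cardinal of $\KK$. By Items (\ref{item:upper}) and (\ref{item:local}), even the full conclusion of \v{C}udnovski\u{\i}'s claim has strictly smaller consistency strength than local measurability. We do not determine the exact strength between the bounds given by Items (\ref{item:lower}) and (\ref{item:upper}).

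\subsection{The construction}

An elementary submodel $X$ of $\HH{\kappa^+}$ with $X\cap\kappa=\zeta<\kappa$ carries the ultrafilter of all sets that contain $\zeta$. In $\KK$, the transitive collapse of each piece of this ultrafilter is constructed at some stage below $\zeta^+$. If the order type of $X\cap\kappa^+$ stays below such a stage, then this stage is a bound that is known in advance, and we can color $X\cap\kappa^+$ according to a Milner--Rado decomposition of the bound. If the order type overtakes these stages often enough, then we obtain an amenable ultrafilter on $\kappa$. Related comparisons of hulls with levels of $\KK$ appear in \cite{DJK}.

The second factor $A$ of a homogeneous product is merely unbounded, and so it need not contain $X\cap\kappa$ for any relevant model $X$. The color assigned to a pair $\langle\beta,\xi\rangle$ therefore has to work for all models $X$ with $X\cap\kappa\leq\xi$ at once. We achieve this through a finite descent from $\xi$ that is controlled by a square sequence. The coloring is defined in Section \ref{section:coloring} and analyzed in Section \ref{section:homogeneous}.

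\section{Some basic notions}\label{section:basic}

We use the terminology of \cite{HL}. A \emph{weak $\kappa$-model} is a $\ZFC^-$-model $M$ of size $\kappa$ with $\kappa+1\subseteq M$, and it is a \emph{$\kappa$-model} if it is also closed under ${<}\kappa$-sequences. Each of our models is either transitive or elementary in some $\HH{\theta}$. An \emph{$M$-ultrafilter} is an ultrafilter $U$ on the Boolean algebra $M\cap\POT{\kappa}$.
\begin{itemize}
 \item $U$ is \emph{$\kappa$-amenable} if $\Set{\varepsilon<\kappa}{Y_\varepsilon\in U}\in M$ for every sequence $\seq{Y_\varepsilon}{\varepsilon<\kappa}$ in $M$.
 \item $U$ is \emph{normal} if the diagonal intersection of an enumeration of $U$ is stationary in $\kappa$.
\end{itemize}
The enumeration in the second item is not required to lie in $M$. If $U$ is normal, then fewer than $\kappa$-many elements of $U$ always have a stationary intersection, $U$ is closed under diagonal intersections of sequences in $M$, and the trace of $U$ on any smaller model is normal. If $M$ is transitive and $\kappa$ is its largest cardinal, then $U$ is $\kappa$-amenable if and only if $a\cap U\in M$ for all $a\in M$.

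The following game from \cite[Section 9]{HL} is a variant of the filter games of Holy and Schlicht \cite{HS}.

\begin{definition}
 Let $\kappa$ be inaccessible, let $\theta>\kappa$ be regular and let $\gamma<\kappa^+$ be a limit ordinal. The game $G\Delta^\theta_\gamma(\kappa)$ has $\gamma$-many rounds. In round $i$, the {\sf Challenger} plays a $\kappa$-model $M_i\prec\HH{\theta}$ that extends the earlier models and contains the sequences of earlier moves. The {\sf Judge} answers with an $M_i$-ultrafilter $F_i$ that extends the earlier filters. The {\sf Judge} wins if $\bigcup_{i<\gamma}F_i$ is normal. We say that $\kappa$ has the \emph{$\Delta^\forall_\gamma$-filter property} if there is no regular $\theta>\kappa$ for which the {\sf Challenger} has a winning strategy.
\end{definition}

We will need a form of the Milner--Rado paradox in which a single decomposition works for all cardinals $\nu$. Let $\lambda$ be an injection from an ordinal $\gamma$ into the ordinals. The \emph{parent} $p(\eta)$ of $\eta<\gamma$ is the least $\eta'\in(\eta,\gamma)$ with $\lambda(\eta')<\lambda(\eta)$, if there is one. Starting from $\eta$, we can pass to the parent only finitely often, and we let $d_\lambda(\eta)$ denote the number of these steps.

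\begin{lemma}\label{lemma:MR}
 If $\nu$ is an uncountable cardinal and $N<\omega$, then the set $\Set{\eta<\gamma}{\lambda(\eta)<\nu,~d_\lambda(\eta)\leq N}$ has order type less than $\nu^{N+2}$.
\end{lemma}

\begin{proof}
 Let $S_n=\Set{\eta<\gamma}{\lambda(\eta)<\nu,~d_\lambda(\eta)=n}$. The function $\lambda$ is increasing on $S_0$, and also on each set of ordinals with a common parent. Hence $\otp{S_0}\leq\nu$, and $p$ maps $S_{n+1}$ into $S_n$ with fibers of order type at most $\nu$.

 Assume that $\eta<\eta'$ are in $S_{n+1}$ and $p(\eta')<p(\eta)$. Then $p(\eta')$ lies in the interval $(\eta,p(\eta))$. On this interval, all values of $\lambda$ exceed $\lambda(p(\eta))$, so each of its elements has a parent that is at most $p(\eta)$. It follows that we reach $p(\eta)$ from $p(\eta')$ in a positive number of steps, although both ordinals belong to $S_n$. This contradiction shows that $p$ is weakly increasing on $S_{n+1}$. By induction, we get $\otp{S_n}\leq\nu^{n+1}$. Since $\nu^{N+2}$ is additively indecomposable, the lemma follows.
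\end{proof}

\section{Amenable ultrafilters in the core model}\label{section:core}

In Sections \ref{section:core}--\ref{section:lower}, we assume that there is no inner model with a measurable cardinal. We arrange $\KK$ in the fine structural hierarchy of \cite{Zeman}. For a limit ordinal $\gamma$, we let $\lev{\gamma}$ denote the level of ordinal height $\gamma$, without its top measure. These levels carry uniformly definable well-orders, each of which is an initial segment of the canonical well-order $<_\KK$.

We use the following standard results. A reader who is only interested in Theorem \ref{theorem:sharp} may take $\KK=\LL$ throughout.

\begin{fact}\label{fact:K}
 The following statements hold in $\KK$:
 \begin{enumerate}
  \item If $\zeta$ is an infinite cardinal, then the universe of $\lev{\zeta^+}$ is $\HH{\zeta^+}$.

  \item\label{item:condensation} If $\kappa$ is inaccessible and $X\prec\lev{\kappa^+}$ satisfies $X\cap\kappa=\zeta<\kappa$, then the transitive collapse of $X$ is $\lev{\gamma}$ for some $\gamma<\zeta^+$.

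  \item\label{item:square} There is a formula that assigns to each singular limit ordinal $\eta$ a club $C_\eta\subseteq\eta$ with $\otp{C_\eta}<\eta$, in such a way that every limit point $\bar\eta<\eta$ of $C_\eta$ is singular and satisfies $C_{\bar\eta}=C_\eta\cap\bar\eta$. If $\lev{\gamma}$ is a model of $\ZFC^-$ in which $\eta$ is singular, then the same formula defines $C_\eta$ in $\lev{\gamma}$.
 \end{enumerate}
\end{fact}

The first two items follow from acceptability and the Condensation Lemma (see \cite[Chapter 5]{Zeman}). The exceptional cases of that lemma do not arise, because $\zeta$ is a limit cardinal in Item (\ref{item:condensation}). Item (\ref{item:square}) is the global square principle, proven in \cite{Jensen} for $\LL$ and in \cite{JZ} for $\KK$ (see also \cite{KW}). Its last sentence expresses that these proofs construct $C_\eta$ from the first level over which $\eta$ is singular.

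The next result is due to Kunen in the case of $\LL$. For core models, see \cite{SS, Schindler}.

\begin{fact}\label{fact:covering}
 If $\kappa$ is weakly compact, then $(\kappa^+)^\KK=\kappa^+$.
\end{fact}

For the rest of this section, we work in $\KK$. Set $C_{\eta+1}=\{\eta\}$ for all $\eta$. The following lemma is a basic observation about Todorcevic's walks on ordinals \cite{Todorcevic}.

\begin{lemma}\label{lemma:walk}
 Let $\zeta$ be an infinite cardinal and let $\zeta<\eta<\gamma<\zeta^+$, where $\eta$ is a limit ordinal. For all sufficiently large $\eta'<\eta$, the ordinal $\eta$ is definable in $\lev{\zeta^+}$ from the parameters $\gamma$, $\eta'$ and $\otp{C_\eta}$.
\end{lemma}

\begin{proof}
 Set $\alpha_0=\gamma$ and $\alpha_{i+1}=\min(C_{\alpha_i}\setminus\eta)$, until we reach the first $j$ such that $\eta$ is either equal to $\alpha_j$ or a limit point of $C_{\alpha_j}$. For $i<j$, the set $C_{\alpha_i}\cap\eta$ is bounded in $\eta$. Hence all sufficiently large $\eta'<\eta$ satisfy $\alpha_{i+1}=\min(C_{\alpha_i}\setminus\eta')$ for every $i<j$, and then $\alpha_j$ is definable from $\gamma$ and $\eta'$. If $\eta\neq\alpha_j$, then $C_{\alpha_j}\cap\eta=C_\eta$, and so $\eta$ is the $\otp{C_\eta}$-th element of $C_{\alpha_j}$.
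\end{proof}

Next, we recall that measures on levels of $\KK$ are unique. This is well-known, and we include the usual derivation from the comparison theory for the mice of \cite{DJ, Dodd}.

\begin{lemma}\label{lemma:unique}
 If $\kappa$ is inaccessible, $\kappa<\delta<\kappa^+$ and $\lev{\delta}\prec\lev{\kappa^+}$, then there is at most one $\kappa$-amenable normal $\lev{\delta}$-ultrafilter on $\kappa$.
\end{lemma}

\begin{proof}
 Set $M=\lev{\delta}$ and let $u$ be such an ultrafilter. If $M$ contained all subsets of $\kappa$ in $\LL[u]$, then $\kappa$ would be measurable in $\LL[u]$. So there is a first level $N=\mathrm{J}_\alpha[u]$ over which a subset of $\kappa$ outside of $M$ is definable. Then $N\cap\POT{\kappa}\subseteq M$, and $N$ is sound above $\kappa$. As $u$ is countably complete, $N$ is a mouse with measurable cardinal $\kappa$. Let $a\subseteq\kappa$ be the master code of $N$ at $\kappa$. Then $a\notin M$, and $a$ is definable over every mouse iterate of $N$.

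 Let $Q\in M$ be a mouse whose measurable cardinal is greater than $\kappa$. Compare $Q$ and $N$ by iterating them up to a large regular cardinal $\theta$. If $N_\theta$ were an initial segment of $Q_\theta$, then $a$ would be definable over $Q$, and thus belong to $M$. Hence $Q_\theta\in N_\theta$. This implies that $\LL_\theta[Q]\subseteq N_\theta$, and so $\LL[Q]\cap\POT{\kappa}\subseteq N$. By the elementarity of $M$, every subset of $\kappa$ in $M$ is either constructible or constructible from such a mouse $Q$. We conclude that $N\cap\POT{\kappa}=M\cap\POT{\kappa}$.

 Now, let $N'$ arise in the same way from another such ultrafilter $u'$. No iterate of $N$ is a proper initial segment of an iterate of $N'$, for otherwise $a\in N'\cap\POT{\kappa}\subseteq M$. By symmetry, $N$ and $N'$ have a common iterate. They are therefore iterates of the same core mouse with the same measurable cardinal. It follows that $N=N'$, and hence $u=u'$.
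\end{proof}

\begin{definition}\label{definition:tree}
 Let $\kappa$ be inaccessible. A club $E\subseteq(\kappa,\kappa^+)$ is \emph{suitable} if $\lev{\delta}\prec\lev{\kappa^+}$ for all $\delta\in E$. Given such a club, we make the following definitions:
 \begin{itemize}
  \item $D$ is the set of all $\delta\in E$ for which there is a $\kappa$-amenable normal $\lev{\delta}$-ultrafilter on $\kappa$. This ultrafilter is denoted by $u_\delta$.
  \item For $\delta\in D$, we set $P_\delta=\Set{\eta\in D\cap\delta}{u_\eta\subseteq u_\delta}$.
  \item $E$ is \emph{short} if there is an $\alpha<\kappa^+$ with $\otp{P_\delta}<\alpha$ for all $\delta\in D$.
 \end{itemize}
\end{definition}

\begin{lemma}\label{lemma:coherent}
 If $\delta\in D$, then $P_\delta$ is closed in $\delta$, and $P_\eta=P_\delta\cap\eta$ holds for all $\eta\in P_\delta$.
\end{lemma}

\begin{proof}
 The second statement holds because $u_\eta=u_\delta\cap\lev{\eta}$ for all $\eta\in P_\delta$. Let $\eta<\delta$ be a limit point of $P_\delta$. Then $\eta\in E$, and $u=u_\delta\cap\lev{\eta}$ is normal. Every $a\in\lev{\eta}$ lies in $\lev{\bar\eta}$ for some $\bar\eta\in P_\delta\cap\eta$, and then $a\cap u=a\cap u_{\bar\eta}\in\lev{\bar\eta}$. Hence $u$ is $\kappa$-amenable, $u=u_\eta$ and $\eta\in P_\delta$.
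\end{proof}

\section{Small models and the coloring}\label{section:coloring}

In this section, we work in $\KK$ and construct a coloring from a short suitable club $E$ for an inaccessible cardinal $\kappa$. Pick $\alpha$ witnessing that $E$ is short, and an injection $\map{\iota}{\alpha}{\kappa}$. For $\eta\in D$, set $g(\eta)=d_\iota(\otp{P_\eta})$. By Lemma \ref{lemma:MR} and Lemma \ref{lemma:coherent}, all $\delta\in D$ and $N<\omega$ satisfy
\begin{equation}\label{equation:g}
 \otp{\Set{\eta\in P_\delta}{g(\eta)\leq N}}<\kappa^{N+2}.
\end{equation}

Let $\mathfrak{A}=\langle\lev{\kappa^+},E\rangle$. The set $D$ and the maps $\delta\mapsto u_\delta$ and $\delta\mapsto P_\delta$ are definable in $\mathfrak{A}$. For nonempty $a\in\lev{\kappa^+}$, let $e_a$ be the $<_\KK$-least surjection from $\kappa$ onto $a$. For $\eta<\kappa^+$, let $\eta^*$ be the least element of $E$ above $\eta$.

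\begin{definition}
 Given $\zeta<\kappa$ and $\beta<\kappa^+$, let $X(\zeta,\beta)\prec\mathfrak{A}$ consist of all sets that are definable in $\mathfrak{A}$ from parameters in $\zeta\cup\{\beta\}$. We say that $\zeta$ is \emph{$\beta$-closed} if $X(\zeta,\beta)\cap\kappa=\zeta$. In this case, we set $f_\zeta(\beta)=\otp{X(\zeta,\beta)\cap\beta}$.
\end{definition}

For every $\beta<\kappa^+$, the $\beta$-closed ordinals form a club in $\kappa$ that consists of uncountable cardinals.

\begin{lemma}\label{lemma:hulls}
 Let $\zeta$ be $\beta$-closed, let $X=X(\zeta,\beta)$, let $\pi$ be the transitive collapse map of $X$ and let $\eta\in X\cap\kappa^+$.
 \begin{enumerate}
  \item The range of $\pi$ is $\lev{\gamma}$ for some $\gamma<\zeta^+$. If $Y\in X\cap\POT{\kappa}$, then $\pi(Y)=Y\cap\zeta$, and if also $\zeta\in Y$, then $Y$ is stationary.

  \item\label{item:trace} The ordinal $\zeta$ is $\eta$-closed, and $a\cap X=a\cap X(\zeta,\eta)$ holds for all $a\in X(\zeta,\eta)$. In particular, $\pi(\eta)=f_\zeta(\eta)$. If $\eta\in E$, then $\pi(\lev{\eta})=\lev{f_\zeta(\eta)}$.

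  \item\label{item:definable} If $\eta>\kappa$ and $\varepsilon<\zeta$, then $f_\zeta(e_\eta(\varepsilon))$ is definable in $\lev{\zeta^+}$ from $f_\zeta(\eta)$ and $\varepsilon$.

  \item\label{item:collapseSquare} If $\eta>\kappa$ is a limit ordinal, then $f_\zeta(\otp{C_\eta})=\otp{C_{f_\zeta(\eta)}}$.
 \end{enumerate}
\end{lemma}

\begin{proof}
 (1) This follows from Fact \ref{fact:K}.(\ref{item:condensation}) and the fact that $\zeta$ belongs to every club in $\kappa$ that is an element of $X$.

 (2) We have $X(\zeta,\eta)\subseteq X$, and both models intersect a nonempty $a\in X(\zeta,\eta)$ in the set $e_a[\zeta]$. The last statement follows from (1).

 (3) The function $\pi(e_\eta)$ is the least surjection from $\zeta$ onto $f_\zeta(\eta)$ in $\lev{\gamma}$, and therefore also in $\lev{\zeta^+}$. It maps $\varepsilon$ to $f_\zeta(e_\eta(\varepsilon))$.

 (4) Fact \ref{fact:K}.(\ref{item:square}), applied to $\lev{\kappa^+}$ and to $\lev{\gamma}$, shows that $\pi(C_\eta)=C_{\pi(\eta)}$.
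\end{proof}

We now consider the ultrafilters that $\zeta$ induces on these small models.

\begin{definition}\label{definition:induced}
 \begin{enumerate}
  \item If $\delta\in E$ and $\zeta$ is $\delta$-closed, then we set $$U^\zeta_\delta ~ = ~ \Set{Y\cap\zeta}{Y\in X(\zeta,\delta)\cap\lev{\delta}\cap\POT{\kappa},~\zeta\in Y} ~ \in ~ \lev{\zeta^+}.$$

  \item We say that $\zeta$ \emph{fits} $\delta$ if $\delta\in D$, $\zeta$ is $\delta$-closed and $\zeta\in Y$ for all $Y\in u_\delta\cap X(\zeta,\delta)$.

  \item If $\zeta$ is $\beta$-closed, then $k(\zeta,\beta)$ is the largest $\eta\in X(\zeta,\beta)\cap(\beta+1)$ such that $\zeta$ fits $\eta$. It is undefined if there is no largest such ordinal.

  \item If $\zeta$ is $\eta$-closed, then $s_\zeta(\eta)<\zeta^+$ is the least limit ordinal $\gamma>f_\zeta(\eta^*)$ with $U^\zeta_{\eta^*}\in\lev{\gamma}$.
 \end{enumerate}
\end{definition}

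The next definition provides the bounds mentioned in the introduction.

\begin{definition}
 Let $\zeta$ be $\beta$-closed. The \emph{$(\zeta,\beta)$-cuts} are the terms of the following strictly increasing continuous sequence. We start with $\gamma_0=0$. If $\gamma_i\leq f_\zeta(\beta)$, then there is a unique $\eta\in X(\zeta,\beta)\cap(\beta+1)$ with $f_\zeta(\eta)=\gamma_i$, and we set $\gamma_{i+1}=s_\zeta(\eta)$. The sequence ends with its first term above $f_\zeta(\beta)$, which we denote by $b(\zeta,\beta)$.
\end{definition}

If $\bar\beta\in X(\zeta,\beta)\cap\beta$, then Lemma \ref{lemma:hulls}.(\ref{item:trace}) shows that the $(\zeta,\bar\beta)$-cuts form an initial segment of the $(\zeta,\beta)$-cuts. Thus $b(\zeta,\bar\beta)$ is the least $(\zeta,\beta)$-cut above $f_\zeta(\bar\beta)$.

Finally, we label the ordinals below such a bound. Fix an enumeration $\seq{\varphi_n}{n<\omega}$ of all formulas with three free variables.

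\begin{definition}
 Let $\zeta$ be an uncountable cardinal, let $\zeta<\gamma<\zeta^+$ and let $\eta<\gamma$. We let $\lambda^\zeta_\gamma(\eta)$ be the least ordinal of the form $\omega\cdot\varepsilon+n$ such that $\varepsilon<\zeta$ and $\varphi_n(v,\varepsilon,\gamma)$ defines $\eta$ in $\lev{\zeta^+}$. Moreover, we set $\norm{\eta}^\zeta_\gamma=\max(\omega,\vert\lambda^\zeta_\gamma(\eta)\vert)$.
\end{definition}

Since a surjection from $\zeta$ onto $\gamma$ is definable from $\gamma$, this defines an injection $\map{\lambda^\zeta_\gamma}{\gamma}{\zeta}$, and we have $\norm{\eta}^\zeta_\gamma<\zeta$. If $\eta,\eta'<\gamma$, $\varepsilon<\zeta$ and $\eta$ is definable in $\lev{\zeta^+}$ from $\gamma$, $\eta'$ and $\varepsilon$, then G\"odel pairing shows that
\begin{equation}\label{equation:norm}
 \norm{\eta}^\zeta_\gamma ~ \leq ~ \max(\norm{\eta'}^\zeta_\gamma,\vert\varepsilon\vert).
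\end{equation}

\begin{definition}[The coloring]\label{definition:coloring}
 Let $\kappa<\beta<\kappa^+$ and $\xi<\kappa$. Set $\sigma_0=\xi$. If $\sigma_t$ is defined and there is a $\beta$-closed ordinal less than or equal to $\sigma_t$, then we define the following objects:
 \begin{itemize}
  \item $\zeta_t$ is the largest $\beta$-closed ordinal less than or equal to $\sigma_t$.
  \item $m_t=d_\lambda(f_{\zeta_t}(\beta))$, where $\gamma=b(\zeta_t,\beta)$ and $\lambda=\lambda^{\zeta_t}_\gamma$.
  \item $n_t=g(k(\zeta_t,\beta))$ if $k(\zeta_t,\beta)$ is defined, and $n_t=0$ otherwise.
  \item $\sigma_{t+1}=\norm{f_{\zeta_t}(\beta)}^{\zeta_t}_\gamma$, for the same ordinal $\gamma$.
 \end{itemize}
 As $\sigma_{t+1}<\zeta_t\leq\sigma_t$, there is a first $\ell<\omega$ for which $\zeta_\ell$ is undefined. We set $$c(\beta,\xi) ~ = ~ \max(\{\ell\}\cup\Set{m_t}{t<\ell}\cup\Set{n_t}{t<\ell}).$$ For $\beta\leq\kappa$, we set $c(\beta,\xi)=0$.
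\end{definition}

\section{Homogeneous sets and amenability}\label{section:homogeneous}

In this section, we return to $\VV$ and bound the order types of homogeneous sets for the above coloring. All notions from Sections \ref{section:core} and \ref{section:coloring} are still computed in $\KK$, but the homogeneous sets need not be elements of $\KK$.

\begin{theorem}\label{theorem:negative}
 Let $\kappa$ be an inaccessible cardinal with $(\kappa^+)^\KK=\kappa^+$. If there is a short suitable club for $\kappa$ in $\KK$, then $\NPR{\kappa^\omega}{\omega}$.
\end{theorem}

\begin{proof}
 Let $c$ be the coloring from Definition \ref{definition:coloring}. Assume, towards a contradiction, that $c$ has constant value $N$ on $B\times A$, where $\otp{B}=\kappa^\omega$ and $A$ is unbounded in $\kappa$. We may assume that $\min(B)>\kappa$.

 Let $\theta$ be a large regular cardinal. Pick $x\prec\HH{\theta}$ of size less than $\kappa$ such that $x$ is closed under countable sequences, $\kappa,\mathfrak{A},g,B\in x$ and $\nu=x\cap\kappa\in\kappa$. Then $\nu$ is an uncountable cardinal, and $x\cap\lev{\kappa^+}\prec\mathfrak{A}$. By applying the transitive collapse of $x$, we see that $\otp{B\cap x}=\nu^\omega$. In the same way, (\ref{equation:g}) shows that all $\delta\in D\cap x$ satisfy
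 \begin{equation}\label{equation:gSmall}
  \otp{\Set{\eta\in P_\delta\cap x}{g(\eta)\leq N}}<\nu^{N+2}.
 \end{equation}
 Fix $\xi\in A$ with $\xi\geq\nu$. We will use the values $c(\beta,\xi)$ to show that $\otp{B\cap x}<\nu^\omega$.

 Set $\Omega=x\cap(\kappa,\kappa^+)$. This set is closed under suprema of increasing $\omega$-sequences. By an \emph{interval}, we mean a convex subset of $\Omega$. If $\beta\in\Omega$, then $X(\nu,\beta)\subseteq x$, and so $\nu$ is $\beta$-closed. Moreover, we have
 \begin{equation}\label{equation:chain}
  x\cap\beta ~ = ~ e_\beta[\nu] ~ \subseteq ~ X(\zeta,\beta)\quad\text{for all $\beta\in\Omega$ and all $\zeta\in[\nu,\kappa)$.}
 \end{equation}

 \begin{claim}\label{claim:closed}
  If $\nu\leq\sigma<\kappa$, then $\Omega$ splits into finitely many intervals, on each of which the largest $\beta$-closed ordinal less than or equal to $\sigma$ has a constant value $\zeta\geq\nu$.
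 \end{claim}

 \begin{proof}[Proof of the Claim]
  This value is at least $\nu$ for all $\beta\in\Omega$. By (\ref{equation:chain}) and Lemma \ref{lemma:hulls}.(\ref{item:trace}), it is a weakly decreasing function of $\beta$.
 \end{proof}

 For the next four claims, fix an interval $I$ and an ordinal $\zeta\geq\nu$ that is $\beta$-closed for all $\beta\in I$. We write $f$ for $f_\zeta$. By (\ref{equation:chain}), the function $f$ is strictly increasing on $I$, and the function $\beta\mapsto b(\zeta,\beta)$ is weakly increasing on $I$. We call the maximal subintervals of $I$ on which the latter function is constant \emph{blocks}. If $\beta$ lies in an earlier block than $\beta'$, then $f(\beta)<b(\zeta,\beta)\leq f(\beta')$.

 The first of these claims extracts an amenable ultrafilter from infinitely many blocks.

 \begin{claim}\label{claim:amenable}
  Let $\seq{\beta_m}{m<\omega}$ be an increasing sequence of elements of distinct blocks whose supremum $\delta$ lies in $I$. If some $\beta'\in I$ lies in a later block than $\delta$, then $\zeta$ fits $\delta$.
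 \end{claim}

 \begin{proof}[Proof of the Claim]
  Let $X=X(\zeta,\beta')$ and let $\pi$ be its transitive collapse map. By a cut, we mean a $(\zeta,\beta')$-cut. For $m<\omega$, there is an $\eta_m\in X$ with $f(\eta_m)=b(\zeta,\beta_m)$, and we have $\beta_m<\eta_m\leq\beta_{m+1}$. The cut following $f(\eta_m)$ is $s_\zeta(\eta_m)$, and therefore $$f(\eta_m^*) ~ < ~ s_\zeta(\eta_m) ~ \leq ~ b(\zeta,\beta_{m+1}) ~ < ~ f(\delta).$$ It follows that $\delta=\sup_{m<\omega}\eta_m^*\in E$, and that
  \begin{equation}\label{equation:pieces}
   U^\zeta_{\eta_m^*}\in\lev{f(\delta)}\quad\text{for all $m<\omega$.}
  \end{equation}

  The ordinal $f(\delta)=\sup_{m<\omega}f(\eta_m)$ is a limit of cuts, and hence it is a cut. This implies that $s_\zeta(\delta)=b(\zeta,\delta)\leq f(\beta')$. So $U^\zeta_{\delta^*}$ lies in the range of $\pi$, and the same is true of $U^\zeta_\delta=U^\zeta_{\delta^*}\cap\lev{f(\delta)}$. Let $u=\pi^{-1}(U^\zeta_\delta)\in X$. Then $$u\cap X ~ = ~ \Set{Y\in X\cap\lev{\delta}\cap\POT{\kappa}}{\zeta\in Y}.$$ By elementarity, $u$ is a $\lev{\delta}$-ultrafilter on $\kappa$. The diagonal intersection of the enumeration $e_u$ of $u$ is an element of $X$ that contains $\zeta$. Hence this set is stationary in $\KK$, and $u$ is normal in $\KK$. Finally, $\pi$ maps $u\cap\lev{\eta_m^*}$ to $U^\zeta_{\eta_m^*}$. By (\ref{equation:pieces}), we get $u\cap\lev{\eta_m^*}\in\lev{\delta}$ for all $m<\omega$, and so $u$ is $\kappa$-amenable.

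  This shows that $\delta\in D$ and $u=u_\delta$. By the above description of $u\cap X$, the ordinal $\zeta$ fits $\delta$.
 \end{proof}

 \begin{claim}\label{claim:fit}
  Assume that $\zeta$ fits $\delta\in I$, and let $\beta\in I\cap\delta$.
  \begin{enumerate}
   \item If $\eta\in X(\zeta,\delta)\cap\delta$, then $\zeta$ fits $\eta$ if and only if $\eta\in P_\delta$.
   \item If $P_\delta\cap(\beta+1)\neq\emptyset$, then $k(\zeta,\beta)=\max(P_\delta\cap(\beta+1))\in x$.
  \end{enumerate}
 \end{claim}

 \begin{proof}[Proof of the Claim]
  Let $X=X(\zeta,\delta)$. Since $\zeta$ fits $\delta$, the set $u_\delta\cap X$ consists of those subsets of $\kappa$ in $X\cap\lev{\delta}$ that contain $\zeta$. Given $\eta\in X\cap D\cap\delta$, Lemma \ref{lemma:hulls}.(\ref{item:trace}) now shows that $\zeta$ fits $\eta$ if and only if $u_\eta\cap X\subseteq u_\delta$. By elementarity, this is equivalent to $u_\eta\subseteq u_\delta$, which proves (1).

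  The maximum in (2) exists by Lemma \ref{lemma:coherent}. It is definable in $\mathfrak{A}$ from $\beta$ and $\delta$, so it belongs to both $x$ and $X$. Since $X\cap(\beta+1)=X(\zeta,\beta)\cap(\beta+1)$, statement (1) shows that it is equal to $k(\zeta,\beta)$.
 \end{proof}

 \begin{claim}\label{claim:blocks}
  Let $Z\subseteq I$ be such that $g(k(\zeta,\beta))\leq N$ for all $\beta\in Z$ for which $k(\zeta,\beta)$ is defined. Then the set of blocks that meet $Z$ has order type less than $\nu^{N+3}$.
 \end{claim}

 \begin{proof}[Proof of the Claim]
  Set $\vartheta=\nu^{N+2}$. If the claim fails, then there is an increasing sequence $\seq{\beta_i}{i\leq\vartheta+\omega+1}$ of elements of $Z$ that lie in distinct blocks. For a limit ordinal $i\leq\vartheta+\omega$ of countable cofinality, let $\delta_i=\sup_{j<i}\beta_j$. Then $\delta_i\in I$, and $\beta_{i+1}$ lies in a later block than $\delta_i$. By Claim \ref{claim:amenable}, $\zeta$ fits $\delta_i$.

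  Let $\delta=\delta_{\vartheta+\omega}$ and $T=\Set{\omega\cdot(j+1)}{j<\vartheta}$. Since $\omega\cdot\vartheta=\vartheta$, the set $T$ is a subset of $\vartheta$ of order type $\vartheta$. If $i\in T$, then (\ref{equation:chain}) and Claim \ref{claim:fit} show that $\delta_i\in P_\delta$, and then that $k(\zeta,\beta_i)$ is an element of $P_\delta\cap x\cap[\delta_i,\beta_i]$. Since $\beta_i<\delta_{i'}$ for all $i<i'$ in $T$, the map $i\mapsto k(\zeta,\beta_i)$ is strictly increasing on $T$. Our assumption on $Z$ now contradicts (\ref{equation:gSmall}).
 \end{proof}

 Next, we look inside a single block $J$. Let $\gamma$ be the constant value of $b(\zeta,\beta)$ on $J$. For $\beta\in J$, set $h(\beta)=\norm{f(\beta)}^\zeta_\gamma$, and let $J^+=\Set{\beta\in J}{h(\beta)\geq\nu}$.

 \begin{claim}\label{claim:inside}
  The set $J^+$ is a final segment of $J$, the function $h$ is weakly increasing on $J^+$, and $\otp{h[J^+]}\leq\omega$.
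 \end{claim}

 \begin{proof}[Proof of the Claim]
  Let $\beta<\beta'$ be in $J$. By (\ref{equation:chain}) and Lemma \ref{lemma:hulls}.(\ref{item:definable}), the ordinal $f(\beta)$ is definable in $\lev{\zeta^+}$ from $f(\beta')$ and some $\varepsilon<\nu$. If $h(\beta)\geq\nu$, then (\ref{equation:norm}) implies that $h(\beta)\leq h(\beta')$. This proves the first two statements.

  If the last statement fails, then there is an increasing sequence $\seq{\beta_m}{m<\omega}$ in $J^+$ that has an upper bound in $J^+$, and on which $h$ is strictly increasing. Its supremum $\delta$ belongs to $J^+$. Set $\eta=f(\delta)$. Then $\zeta<\eta<\gamma$ and $\eta=\sup_{m<\omega}f(\beta_m)$. Moreover, $\otp{C_\delta}$ is an element of $x\cap\delta$.

  By Lemma \ref{lemma:walk}, we can pick $m<\omega$ such that $\otp{C_\delta}<\beta_m$ and $\eta$ is definable in $\lev{\zeta^+}$ from $\gamma$, $f(\beta_m)$ and $\otp{C_\eta}$. Lemma \ref{lemma:hulls}.(\ref{item:collapseSquare}) shows that $\otp{C_\eta}=f(\otp{C_\delta})$. By (\ref{equation:chain}) and Lemma \ref{lemma:hulls}.(\ref{item:definable}), this ordinal is definable from $f(\beta_m)$ and some $\varepsilon<\nu$. Using (\ref{equation:norm}) and $h(\beta_m)\geq\nu$, we conclude that $$h(\delta) ~ \leq ~ h(\beta_m) ~ < ~ h(\beta_{m+1}) ~ \leq ~ h(\delta),$$ a contradiction.
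 \end{proof}

 We are ready to put these claims together. For $t\leq N$ and $\nu\leq\sigma<\kappa$, let $B(t,\sigma)$ be the set of all $\beta\in B\cap x$ for which the ordinal $\sigma_t$ in the computation of $c(\beta,\xi)$ is defined and equal to $\sigma$.

 \begin{claim}\label{claim:induction}
  For every $t\leq N$, there is an $n<\omega$ with $\otp{B(t,\sigma)}\leq\nu^n$ for all $\sigma\in[\nu,\kappa)$.
 \end{claim}

 \begin{proof}[Proof of the Claim]
  If $\beta\in B(t,\sigma)$, then $\zeta_t$ is defined in the computation of $c(\beta,\xi)$, because $\nu\leq\sigma$ is $\beta$-closed. Hence $t<\ell\leq N$ and $m_t,n_t\leq N$ hold in this computation. In particular, the sets $B(N,\sigma)$ are empty.

  We proceed by downward induction. Let $t<N$, and assume that $n\geq N+2$ is as desired for $t+1$. Fix $\sigma\in[\nu,\kappa)$. Let $I$ be one of the intervals given by Claim \ref{claim:closed}, let $\zeta$ be its constant value and set $Z=B(t,\sigma)\cap I$. Then $\zeta_t=\zeta$ for all $\beta\in Z$.

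  Let $J$ be a block of $I$, with $\gamma$, $h$ and $J^+$ as above, and set $\lambda=\lambda^\zeta_\gamma$. Every $\beta\in(Z\cap J)\setminus J^+$ satisfies $\lambda(f(\beta))<\nu$ and $d_\lambda(f(\beta))=m_t\leq N$. By Lemma \ref{lemma:MR}, these ordinals form a set of order type less than $\nu^{N+2}$. By Claim \ref{claim:inside}, the final segment $J^+$ is the union of a sequence of at most $\omega$-many consecutive intervals, on each of which $h$ has a constant value $\sigma'\geq\nu$. The intersection of $Z$ with such an interval is contained in $B(t+1,\sigma')$. Therefore $$\otp{Z\cap J} ~ \leq ~ \nu^{N+2}+\nu^n\cdot\omega ~ \leq ~ \nu^{n+1}.$$ Since $n_t\leq N$ for all $\beta\in Z$, Claim \ref{claim:blocks} applies to $Z$ and yields $\otp{Z}\leq\nu^{n+1}\cdot\nu^{N+3}$. There are only finitely many intervals $I$, and so $\otp{B(t,\sigma)}\leq\nu^{n+N+5}$.
 \end{proof}

 Since $B\cap x=B(0,\xi)$ has order type $\nu^\omega$, the last claim gives the desired contradiction.
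\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:sharp}]
 The implication from (2) to (1) is proven in \cite{Jones}. For the converse, it suffices to show that $\NPR{\kappa^\omega}{\omega}$. Since $0^\#$ does not exist, we have $\KK=\LL$. Let $E$ be a suitable club in $\LL$. By results of Kunen (see \cite[Sections 19 and 21]{Kanamori}), a countably complete $\kappa$-amenable ultrafilter that is normal over some $\LL_\delta\prec\LL_{\kappa^+}$ is iterable and yields $0^\#$. No such ultrafilter exists in $\LL$. Hence $D=\emptyset$ and $E$ is short, so we can apply Fact \ref{fact:covering} and Theorem \ref{theorem:negative}.
\end{proof}

Weak compactness was only used to compute $\kappa^+$ correctly. Thus, if $\VV=\LL$, then $\NPR{\kappa^\omega}{\omega}$ holds for every inaccessible cardinal $\kappa$.

\section{Filter games and the lower bound}\label{section:lower}

In this section, we turn long sets of the form $P_\delta$ into runs of the filter game that are won by the {\sf Judge}. Together with Fact \ref{fact:covering} and Theorem \ref{theorem:negative}, the following lemma proves Theorem \ref{theorem:strength}.(\ref{item:lower}).

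\begin{lemma}
 In $\KK$, if $\kappa$ is inaccessible and no suitable club for $\kappa$ is short, then $\kappa$ has the $\Delta^\forall_\gamma$-filter property for every limit ordinal $\gamma<\kappa^+$.
\end{lemma}

\begin{proof}
 Work in $\KK$, and let $\tau$ be a strategy for the {\sf Challenger} in $G\Delta^\theta_\gamma(\kappa)$. For a sufficiently large regular cardinal $\chi$, pick a continuous $\in$-chain of length $\kappa^+$ of weak $\kappa$-models $Q\prec\HH{\chi}$ that contain $\tau$, $\gamma$ and $\lev{\kappa^+}$ as elements. The ordinals $Q\cap\kappa^+$ form a suitable club $E$, and each of these models satisfies $Q\cap\HH{\kappa^+}=\lev{(Q\cap\kappa^+)}$.

 Since $E$ is not short, there is a $\delta\in D$ with $\otp{P_\delta}>\gamma$. For $i\leq\gamma$, let $\eta_i$ be the $i$-th element of $P_\delta$, and let $Q_i$ be the model in our chain with $Q_i\cap\kappa^+=\eta_i$.

 Let the {\sf Judge} play $F_i=u_\delta\cap M_i$ against $\tau$. We show by induction that $M_i\in Q_{i+1}$. This implies $M_i\cap\POT{\kappa}\subseteq\lev{\eta_{i+1}}$, so that $F_i$ is a legal move. Assume that the statement holds for all $j<i$. Then $F_j=u_{\eta_i}\cap M_j$ for all $j<i$. Hence the first $i$ rounds are definable from $\tau$, $i$ and $u_{\eta_i}$. These parameters belong to $Q_{i+1}$, because $\gamma\subseteq Q_{i+1}$ and Lemma \ref{lemma:unique} shows that $u_{\eta_i}$ is definable from $\eta_i$. It follows that $M_i\in Q_{i+1}$.

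 The union of the filters $F_i$ is contained in $u_\delta$, and is therefore normal. So $\tau$ is not a winning strategy.
\end{proof}

\section{Non-projectible Ramsey cardinals}\label{section:upper}

In this section, we drop our anti-large cardinal assumption and prove the remaining items of Theorem \ref{theorem:strength}. We use a large cardinal notion that is defined through Scheme C of \cite{HL}. Related requirements on structures of the form $\langle M,\in,U\rangle$ are studied by Gitman and Schlicht in \cite{GiSch}.

\begin{definition}
 An uncountable cardinal $\kappa$ is \emph{non-projectible Ramsey} if for all sufficiently large regular cardinals $\theta$ and all $z\in\HH{\theta}$, there is a weak $\kappa$-model $M\prec\HH{\theta}$ with $z\in M$ and a $\kappa$-amenable normal $M$-ultrafilter $U$ on $\kappa$ such that no partial function from $\kappa$ onto $M\cap\kappa^+$ is $\Sigma_1$-definable with parameters in $\langle M,\in,U\rangle$.
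\end{definition}

By the results of \cite[Section 6]{HL}, the existence of these amenable ultrafilters implies that $\kappa$ is weakly compact. The last part of the following proof is a variation of Galvin's argument for normal filters (see \cite{BHM}).

\begin{proof}[Proof of Theorem \ref{theorem:strength}.(\ref{item:upper})]
 Fix $\alpha<\kappa^+$, $\mu<\kappa$ and $\map{c}{\kappa^+\times\kappa}{\mu}$. Write $c_\beta$ for the function $\xi\mapsto c(\beta,\xi)$, and set $Y_{\beta,n}=\Set{\xi<\kappa}{c_\beta(\xi)=n}$. Pick $M$ and $U$ as in the above definition, with $\theta>2^\kappa$ and $c,\alpha,\mu\in M$. Let $\delta=M\cap\kappa^+\in\kappa^+$. Since $U$ is normal, for each $\beta<\delta$, there is a unique $w(\beta)<\mu$ with $Y_{\beta,w(\beta)}\in U$. By $\kappa$-amenability, all proper initial segments of the function $w$ are elements of $M$.

 Given a function $v$ from an ordinal below $\kappa^+$ to $\mu$, we recursively define a function $r_v$ with the same domain. We let $r_v(\beta)$ be the least ordinal $\rho$ for which there is a $\xi<\kappa$ such that $r_v(\beta')<\rho$ holds for all $\beta'<\beta$ with $v(\beta')=v(\beta)$ and $c_{\beta'}\restriction\xi=c_\beta\restriction\xi$. Then $r_v(\beta)\leq\beta$, the value $r_v(\beta)$ only depends on $v\restriction(\beta+1)$, and the map $v\mapsto r_v$ is an element of $M$. Set $r=r_w$.

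 \begin{claim}
  There is a $\beta_*<\delta$ with $r(\beta_*)\geq\alpha$.
 \end{claim}

 \begin{proof}[Proof of the Claim]
  Assume not. For $n<\mu$, $\rho<\alpha$ and $q\in{}^{{<}\kappa}\mu$, let $F(n,\rho,q)$ be the least $\beta<\delta$ with $w(\beta)=n$, $r(\beta)=\rho$ and $q\subseteq c_\beta$, if there is one. If $\xi$ witnesses the value of $r(\beta)$, then $F(w(\beta),r(\beta),c_\beta\restriction\xi)=\beta$. Hence $F$ maps onto $\delta$.

  The statement $v=w\restriction(\beta+1)$ says that $v$ is a function from $\beta+1$ to $\mu$ with $Y_{\beta',v(\beta')}\in U$ for all $\beta'\leq\beta$. This is a $\Sigma_0$-statement with parameters in $\langle M,\in,U\rangle$. For this function $v$, the statement $F(n,\rho,q)=\beta$ says that $\langle n,\rho,q,v\rangle$ belongs to a fixed element of $M$. So $F$ is $\Sigma_1$-definable in $\langle M,\in,U\rangle$. Since $M$ contains a surjection from $\kappa$ onto $\mu\times\alpha\times{}^{{<}\kappa}\mu$, this contradicts our choice of $M$ and $U$.
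 \end{proof}

 Set $n=w(\beta_*)$, and fix an enumeration $\seq{\langle\beta_i,\rho_i\rangle}{i<\kappa}$ of $\delta\times\delta$ in which every pair appears unboundedly often. We construct an increasing sequence $\seq{\xi_i}{i<\kappa}$ in $\kappa$ and a continuous $\subseteq$-increasing sequence $\seq{B_i}{i<\kappa}$ of subsets of $\delta$ of size less than $\kappa$. We ensure that $w(\beta)=n$ and $c(\beta,\xi_j)=n$ hold for all $\beta\in B_i$ and all $j<i$.

 Start with $B_0=\{\beta_*\}$. Given $B_i$, the normality of $U$ allows us to pick $\xi_i\in\bigcap_{\beta\in B_i}Y_{\beta,n}$ above all earlier $\xi_j$. If $\beta_i\in B_i$ and $\rho_i<r(\beta_i)$, then the definition of $r$ yields a $\beta'<\beta_i$ with $$w(\beta')=n,\qquad r(\beta')\geq\rho_i,\qquad c_{\beta'}\restriction(\xi_i+1)=c_{\beta_i}\restriction(\xi_i+1),$$ and we set $B_{i+1}=B_i\cup\{\beta'\}$. Otherwise, we set $B_{i+1}=B_i$.

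 Let $B=\bigcup_{i<\kappa}B_i$ and $A=\Set{\xi_i}{i<\kappa}$. Then $c$ has constant value $n$ on $B\times A$. For all $\beta\in B$ and $\rho<r(\beta)$, there is a $\beta'\in B\cap\beta$ with $r(\beta')\geq\rho$. By induction, we get $\otp{B\cap\beta}\geq r(\beta)$ for all $\beta\in B$, and hence $\otp{B}\geq\alpha$.
\end{proof}

We finally recall two definitions from \cite{HL}. Consider the pairs $\langle M,U\rangle$ such that $M$ is a transitive weak $\kappa$-model, $U\in M$, and $U$ is a normal measure on $\kappa$ from the point of view of $M$. The cardinal $\kappa$ is \emph{locally measurable} if every subset of $\kappa$ is an element of the model in such a pair. The ideal $\II^\kappa_{ms}$ consists of all $S\subseteq\kappa$ for which there is a $y\subseteq\kappa$ such that $S\notin U$ for all such pairs with $y\in M$. Locally measurable cardinals are inaccessible, and their ideals $\II^\kappa_{ms}$ are proper.

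\begin{proof}[Proof of Theorem \ref{theorem:strength}.(\ref{item:local})]
 Let $\langle M,U\rangle$ be a pair as above such that $M$ contains a bijection between $\kappa$ and $\VV_\kappa$. Work in $M$. Since $U$ exists, so do $\POT{\kappa}$ and $\kappa^+$. The ultrapower of $\VV_\kappa$ by $U$ collapses to a transitive model $W$ of $\ZFC$ that is closed under $\kappa$-sequences. By \L{}o\'s' Theorem, it suffices to show that $\kappa$ is non-projectible Ramsey in $W$.

 Let $\theta>\kappa^+$ be regular in $W$, and let $z\in\HH{\theta}^W$. Pick $\langle\bar M,\in,\bar U\rangle\prec\langle\HH{\theta}^W,\in,U\rangle$ of size $\kappa$ with $(\kappa+1)\cup\{z\}\subseteq\bar M$. Then $\bar M,\bar U\in W$. Since $\POT{\kappa}\subseteq W$, elementarity implies that $\bar U$ is $\kappa$-amenable. The diagonal intersection of an enumeration of $\bar U$ lies in $U$, so $\bar U$ is normal in $W$. A formula that defines a partial function from $\kappa$ onto $\bar M\cap\kappa^+$ in $\langle\bar M,\in,\bar U\rangle$ would define a partial function from $\kappa$ onto $\kappa^+$ in $\langle\HH{\theta}^W,\in,U\rangle$. Hence there is no such formula.
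\end{proof}

\section{Concluding remarks and open questions}

The two bounds in Theorem \ref{theorem:strength} both concern amenable normal ultrafilters for elementary submodels of $\HH{\theta}$. The lower bound produces chains of such ultrafilters of every length below $\kappa^+$, whereas the upper bound asks for a model whose height is not the range of a $\Sigma_1$-function on $\kappa$. We were not able to close the gap between these properties.

\begin{question}
 What is the exact consistency strength of the existence of a weakly compact cardinal $\kappa$ with $\PR{\kappa^\omega}{\omega}$?
\end{question}

Our negative results apply to the first instance of \v{C}udnovski\u{\i}'s claim that goes beyond \cite{Jones}, and our positive results yield all of its instances. This suggests the following question.

\begin{question}
 If $\kappa$ is weakly compact and $\PR{\kappa^\omega}{\omega}$ holds, does $\PR{\alpha}{\mu}$ hold for all $\alpha<\kappa^+$ and all $\mu<\kappa$?
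\end{question}

\end{document}
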